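\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{propositionA}{Proposition A}
\newtheorem*{propositionB}{Proposition B}

\newcommand{\I}{\mathcal{I}}
\newcommand{\half}{\tfrac12}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\big\langle #1 \big\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Limitations to mollifying $\zeta(s)$, without zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radziwi\l\l{} proved that if $M$ is a mollifier of length $T^\theta$, then
$1-\zeta M$ has mean square at least $c/\theta$ on the critical line, with
$c>0$ absolute. We give a short proof which uses neither the zeros of
$\zeta(s)$ nor an asymptotic formula for its twisted second moment. It yields
$c=1/6$ for every $\theta>0$.
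\end{abstract}

\maketitle

\section{Introduction}

Many results on the zeros of $\zeta(s)$ begin with a \textit{mollifier}, a
Dirichlet polynomial $M(s)$ chosen to make $\zeta(s)M(s)$ close to $1$ on
average. On the critical line its quality is measured by
$$
\I(M):=\frac1T\int_T^{2T}\big|1-\zeta(\half+it)M(\half+it)\big|^2\dd t .
$$
For the standard mollifier of length $T^\theta$, with coefficients
$\mu(n)(1-\log n/\log T^\theta)$, Conrey \cite{Conrey} showed that
$\I\sim1/\theta$ when $\theta<\tfrac47$, and Farmer \cite{Farmer} conjectured
the same for every $\theta>0$. Radziwi\l\l{} \cite[Theorem 1]{Rad} proved that,
whatever the length, no mollifier improves on $1/\theta$ by more than an
absolute constant factor. Our purpose is to give a simple proof of his theorem.
We consider
\begin{equation}\label{class}
M(s)=\sum_{n\le T^\theta}\frac{a(n)}{n^s},\qquad a(1)=1,\qquad |a(n)|\le T^B,
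\end{equation}
where $\theta>0$ and $B\ge0$ are fixed. The complex coefficients $a(n)$ may
depend on $T$.

\begin{theorem}\label{main}
Let $\theta>0$ and $B\ge0$. If $T\ge T_0(\theta,B)$, then every $M$ as in
\eqref{class} satisfies
$$
\I(M)\ge\frac1{6\theta}.
$$
\end{theorem}

The hypothesis in \cite{Rad} is $a(n)\ll n^\varepsilon$, which is covered by
taking $B=1+\varepsilon\theta$. It is remarked there that coefficients of
polynomial size are admissible when $\theta$ is bounded away from zero. The
constant in \cite{Rad} is not explicit.

Radziwi\l\l's proof has two parts, each resting on a substantial theorem. For
long mollifiers he takes $\gg T\log T$ well-spaced zeros on the critical line,
supplied by Selberg's method \cite{Selberg}, and uses Beurling--Selberg
majorants to pass from the values of $1-\zeta M$ at these zeros to $\I(M)$.
(There are now other ways to produce critical zeros; see \cite{Lamzouri} and
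the work cited there.) For $\theta<\half$ he uses the asymptotic formula of
Balasubramanian, Conrey and Heath-Brown \cite{BCH}, followed by an argument of
Soundararajan which minimizes the resulting quadratic form.

We replace both parts. For long mollifiers the functional equation and the
three lines theorem are enough.

\begin{propositionA}
As $T\to\infty$, uniformly for $M$ as in \eqref{class},
$$
\I(M)\ge\frac1\theta\Big(1+\frac1\theta\Big)^{-1-\theta}-o(1).
$$
\end{propositionA}

The main term exceeds $1/(e(1+\theta))$. The idea is to look at the line
$s=\half-\delta+it$ with $\delta\asymp1/\log T$. There the functional equation
gives
$$
|\zeta(s)M(s)|=(1+o(1))\,T^{\delta}\,|\zeta(s+2\delta)M(s)| .
$$
Both products are Dirichlet series with first coefficient $1$, so both have
mean value $1$. By Cauchy--Schwarz the right side has mean square at least
$T^{2\delta}$, and so $1-\zeta M$ has mean square at least $T^{2\delta}-1$ on
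this line. Returning to the critical line loses at most a factor
$T^{2\delta(1+\theta)}$, and it remains to choose $\delta$.

The bound in Proposition A tends to $1$ as $\theta\to0$. For short mollifiers
we observe instead that multiplying $\zeta(s)$ by $M(s)$ does not change the
coefficient of $n^{-s}$ if all prime factors of $n$ exceed $T^\theta$. With
$\gamma$ denoting Euler's constant, this gives the following.

\begin{propositionB}
As $T\to\infty$, uniformly for $M$ as in \eqref{class},
$$
\I(M)\ge\frac{e^{-\gamma}}{\theta}-1-o(1).
$$
\end{propositionB}

The individual tools are classical. Lemma \ref{convex} is a case of the
convexity theorem of Hardy, Ingham and P\'olya \cite{HIP}, and we apply it with
a Gaussian weight as in Heath-Brown \cite{HB}. Working at distance
$\asymp1/\log T$ to the left of the critical line is familiar from Levinson's
method \cite{Levinson}. B\'aez-Duarte \cite{BD} compared
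$|\zeta(\half-\delta+it)|$ with $|\zeta(\half+\delta+it)|$ in his work on the
Nyman--Beurling criterion. Proposition B comes from a lower bound for a mean
square by its initial diagonal terms, of the kind proved by Balasubramanian and
Ramachandra \cite{BR} and discussed in the introduction of \cite{Rad}. We prove
the versions that we need. What appears to be new is the argument for
Proposition A, and the observation that the diagonal terms settle the remaining
range.

We do not recover the sharp constant $1$ for $\theta<\half$, or the refinements
under the Riemann Hypothesis, which are separate results in \cite{Rad}.

\section{Key ideas}

About $\zeta(s)$ we use its simple pole at $s=1$, its polynomial growth in
vertical strips, and the functional equation. By Stirling's formula and
$\zeta(\bar s)=\overline{\zeta(s)}$, the last of these gives, for fixed $A$,
\begin{equation}\label{FE}
|\zeta(\half-x+it)|=\Big(\frac{|t|}{2\pi}\Big)^{x}
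\Big(1+O_A\Big(\frac1{|t|}\Big)\Big)|\zeta(\half+x+it)|
\qquad(0\le x\le A,\ |t|\ge1);
\end{equation}
see \cite[\S\S2.1, 4.12, 5.1]{Titchmarsh}. The only other results quoted are
Hadamard's three lines theorem and Mertens' formula
$\prod_{p\le N}(1-1/p)^{-1}\sim e^\gamma\log N$.

In order to move lines of integration freely we use Gaussian averages. Put
$$
L=\log T,\qquad H=T/L^2,\qquad X=T/L^3,\qquad U=[T+T/L,\ 2T-T/L].
$$
For $u\in U$ and a function $F$ of the real variable $t$, write
$$
\av{F}=\frac1{H\sqrt\pi}\int_{-\infty}^\infty F(t)\,e^{-(t-u)^2/H^2}\dd t,
$$
so that $\av{1}=1$. Finally let
$$
f(s)=\zeta(s)M(s)-1,\qquad J(x)=J_u(x)=\av{|f(\half-x+it)|^2}\quad(x\ge0).
$$
Throughout, $T$ is large. Estimates may depend on $\theta$ and $B$, but are
uniform in $M$ and $u$. A quantity is \textit{negligible} if it is
$O_k(T^{-k})$ for every fixed $k$.

The first lemma reduces both propositions to lower bounds for $J(0)$.

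\begin{lemma}\label{local}
If $F(t)\ll(T+|t|)^{O(1)}$, then the contribution of $t\notin[T,2T]$ to
$\av{F}$ is negligible. Moreover,
$$
\I(M)\ge(1-2/L)\inf_{u\in U}J_u(0)-o(1).
$$
\end{lemma}

\begin{proof}
For $t\notin[T,2T]$ we have $|t-u|\ge HL$, so the Gaussian is at most
$e^{-L^2/2}e^{-(t-u)^2/(2H^2)}$. This gives the first claim. Use it to restrict
the integral $J_u(0)$ to $[T,2T]$, and then integrate over $u\in U$. The
normalized Gaussian has mass at most $1$ in $u$, so
$\int_UJ_u(0)\dd u\le T\,\I(M)+o(1)$. The length of $U$ is $(1-2/L)T$.
\end{proof}

For positive integers $m\ne n$ with $n\le X$ we have $|\log(m/n)|\ge1/(2X)$.
The Fourier transform of the Gaussian therefore gives
\begin{equation}\label{orth}
\big|\av{(n/m)^{it}}\big|=e^{-H^2\lambda^2/4},\qquad\text{where }
\lambda:=|\log(m/n)|\ge\frac{L}{2H},
\end{equation}
and this is negligible. As a result our average picks out the early
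coefficients of $\zeta M$, however large $\theta$ is.

\begin{lemma}\label{coeff}
Write $\zeta(s+\alpha)M(s)=\sum_{m\ge1}b_\alpha(m)m^{-s}$ for $\Re s>1$.
Uniformly for $0\le\alpha\le\tfrac14$, $0\le\sigma\le\half$ and integers
$1\le n\le X$, we have, up to a negligible error,
$$
\av{\zeta(\sigma+\alpha+it)M(\sigma+it)\,n^{\sigma+it}}=b_\alpha(n).
$$
\end{lemma}

\begin{proof}
The left side equals
$$
\frac1{iH\sqrt\pi}\int_{\Re s=\sigma}
\zeta(s+\alpha)M(s)\,n^s\,e^{(s-\sigma-iu)^2/H^2}\dd s .
$$
Move the line to $\Re s=2$. The residue at $s=1-\alpha$ is
$\ll T^{O(1)}e^{-u^2/H^2}$, hence negligible. Now expand the absolutely
convergent Dirichlet series and move each term back to $\Re s=\sigma$. We get
$$
\sum_{m\ge1}b_\alpha(m)\,(n/m)^\sigma\av{(n/m)^{it}} .
$$
The term $m=n$ is $b_\alpha(n)$. For $m\ne n$, \eqref{orth} shows that
$H^2\lambda\ge16$ and that
$$
(n/m)^\sigma\big|\av{(n/m)^{it}}\big|
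\le(n/m)^2e^{2\lambda-H^2\lambda^2/4}
\le(n/m)^2e^{-H^2\lambda^2/8}\le(n/m)^2e^{-L^2/32}.
$$
Since $\sum_m|b_\alpha(m)|m^{-2}\le\zeta(2)^2T^B$, these terms have a
negligible sum.
\end{proof}

The last lemma carries a lower bound from the left of the critical line back
to the line itself.

\begin{lemma}\label{convex}
For $0<\delta<A$ we have
$J(\delta)\le e^{A\delta/H^2}J(0)^{1-\delta/A}J(A)^{\delta/A}$.
\end{lemma}

\begin{proof}
The function $G(s)=f(s)e^{(s-1/2-iu)^2/(2H^2)}$ is holomorphic in $\Re s<1$ and
decays rapidly as $|\Im s|\to\infty$, uniformly for $\half-A\le\Re s\le\half$.
Put
$$
Q(x)=\int_{-\infty}^\infty|G(\half-x+it)|^2\dd t=H\sqrt\pi\,e^{x^2/H^2}J(x)
$$
and
$$
\Phi(z)=\int_{-\infty}^\infty G(\half-z+it)\,\overline{G(\half-\delta+it)}\dd t .
$$
In the strip $0\le\Re z\le A$ the function $\Phi$ is holomorphic and bounded,
and $|\Phi(z)|^2\le Q(\Re z)Q(\delta)$ by Cauchy--Schwarz. The three lines
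theorem says that $\log\sup_{\Re z=x}|\Phi(z)|$ is convex in $x$. Hence
$$
Q(\delta)^2=|\Phi(\delta)|^2\le Q(\delta)\,Q(0)^{1-\delta/A}Q(A)^{\delta/A},
$$
which implies the lemma.
\end{proof}

\section{Proof of Proposition A}

Let $y=1+1/\theta$ and define $\delta$ by $T^{2\delta}=y$, so that
$\delta\to0$. Write $s=\half-\delta+it$. Since $b_\alpha(1)=a(1)=1$, Lemma
\ref{coeff} with $n=1$ gives
\begin{equation}\label{means}
\av{\zeta(s)M(s)}=1+o(1),\qquad\av{\zeta(s+2\delta)M(s)}=1+o(1).
\end{equation}
By \eqref{FE} we have $|\zeta(s)|^2=(y+o(1))|\zeta(s+2\delta)|^2$ uniformly for
$t\in[T,2T]$, and by Lemma \ref{local} the other values of $t$ contribute
negligibly to the averages below. Cauchy--Schwarz and \eqref{means} now give
$$
\av{|\zeta(s)M(s)|^2}=(y+o(1))\av{|\zeta(s+2\delta)M(s)|^2}+o(1)\ge y-o(1).
$$
Expanding the square and using \eqref{means} again,
\begin{equation}\label{lower}
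J(\delta)=\av{|\zeta(s)M(s)|^2}-2\Re\av{\zeta(s)M(s)}+1\ge y-1-o(1).
\end{equation}

Next fix $A\ge1$. By \eqref{FE} we have $\zeta(\half-A+it)\ll_A(1+|t|)^A$ for
all real $t$, and trivially $|M(\half-A+it)|\le T^{B+\theta(A+1/2)}$. Hence
$J(A)\ll_AT^{2A(1+\theta)+2B+\theta}$. As $T^{2\delta}=y$ and $\delta\to0$,
\begin{equation}\label{upper}
J(A)^{\delta/A}\le(1+o(1))\,y^{1+\theta+(2B+\theta)/(2A)}.
\end{equation}
Inserting \eqref{lower} and \eqref{upper} in Lemma \ref{convex}, we find
$$
J(0)^{1-\delta/A}\ge(y-1)\,y^{-1-\theta-(2B+\theta)/(2A)}-o(1).
$$
The main term is a positive constant and $1-\delta/A\to1$. So the same lower
bound holds for $J(0)$, and by Lemma \ref{local} for $\I(M)$. Since $A$ can be
taken arbitrarily large, $\I(M)\ge(y-1)y^{-1-\theta}-o(1)$, which is
Proposition A. \qed

\section{Deduction of Theorem \ref{main}}

The function $g(\theta)=(1+1/\theta)^{-1-\theta}$ is increasing, because its
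logarithmic derivative is $1/\theta-\log(1+1/\theta)>0$. Also $g(0.39)>0.17$.
Thus Proposition A gives $\theta\,\I(M)\ge0.17-o(1)$ for $\theta\ge0.39$. For
$\theta\le0.39$ Proposition B gives the same bound, since
$e^{-\gamma}-0.39>0.17$. As $0.17>1/6$, the theorem follows. \qed

\section{Proof of Proposition B}

Let $\mathcal R$ be the set of integers $1<n\le X$ with no prime factor
$p\le T^\theta$. Write $s=\half+it$ and put
$$
D(s)=\sum_{n\in\mathcal R}\frac1{n^s},\qquad S=\sum_{n\in\mathcal R}\frac1n .
$$
If $n\in\mathcal R$, its only divisor up to $T^\theta$ is $1$, so
$b_0(n)=a(1)=1$. By Lemma \ref{coeff} and \eqref{orth},
$$
\av{f(s)\overline{D(s)}}
=\sum_{n\in\mathcal R}\frac{\av{\zeta(s)M(s)n^s}-\av{n^s}}{n}=S+o(1),
\qquad\av{|D(s)|^2}=S+o(1).
$$
Therefore
$$
0\le\av{|f(s)-D(s)|^2}=J(0)-S+o(1).
$$
Every positive integer up to $X$ is an element of $\mathcal R\cup\{1\}$ times a
product of primes $p\le T^\theta$. So by Mertens' formula,
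$$
\log X\le\sum_{n\le X}\frac1n
\le(1+S)\prod_{p\le T^\theta}\Big(1-\frac1p\Big)^{-1}
=(1+S)(e^\gamma+o(1))\,\theta\log T .
$$
Since $\log X\sim\log T$, we conclude that
$J(0)\ge S-o(1)\ge e^{-\gamma}/\theta-1-o(1)$. Lemma \ref{local} completes the
proof. \qed

\begin{thebibliography}{99}

\bibitem{BD}
L. B\'aez-Duarte, \emph{A strengthening of the Nyman--Beurling criterion for
the Riemann hypothesis}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.
\textbf{14} (2003), 5--11.

\bibitem{BCH}
R. Balasubramanian, J. B. Conrey and D. R. Heath-Brown, \emph{Asymptotic mean
square of the product of the Riemann zeta-function and a Dirichlet polynomial},
J. Reine Angew. Math. \textbf{357} (1985), 161--181.

\bibitem{BR}
R. Balasubramanian and K. Ramachandra, \emph{Proof of some conjectures on the
mean-value of Titchmarsh series I}, Hardy--Ramanujan J. \textbf{13} (1990),
1--20.

\bibitem{Conrey}
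J. B. Conrey, \emph{More than two fifths of the zeros of the Riemann zeta
function are on the critical line}, J. Reine Angew. Math. \textbf{399} (1989),
1--26.

\bibitem{Farmer}
D. W. Farmer, \emph{Long mollifiers of the Riemann zeta-function}, Mathematika
\textbf{40} (1993), 71--87.

\bibitem{HIP}
G. H. Hardy, A. E. Ingham and G. P\'olya, \emph{Theorems concerning mean values
of analytic functions}, Proc. Roy. Soc. London Ser. A \textbf{113} (1927),
542--569.

\bibitem{HB}
D. R. Heath-Brown, \emph{Fractional moments of the Riemann zeta-function},
J. London Math. Soc. (2) \textbf{24} (1981), 65--78.

\bibitem{Lamzouri}
Y. Lamzouri, \emph{A new proof that more than $2/3$ of the zeros of the Riemann
zeta function are simple and on the critical line}, arXiv:2609.02882 (2026).

\bibitem{Levinson}
N. Levinson, \emph{More than one third of zeros of Riemann's zeta-function are
on $\sigma=1/2$}, Adv. Math. \textbf{13} (1974), 383--436.

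\bibitem{Rad}
M. Radziwi\l\l, \emph{Limitations to mollifying $\zeta(s)$}, arXiv:1207.6583
(2012).

\bibitem{Selberg}
A. Selberg, \emph{On the zeros of Riemann's zeta-function}, Skr. Norske Vid.
Akad. Oslo I (1942), no.~10, 1--59.

\bibitem{Titchmarsh}
E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed.,
revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
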